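\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Existence and Location of the Spin Liquid Condensate of Spinful Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lian and Zhang proposed on variational grounds that spin $2$ lattice bosons form a spin liquid condensate (SLC), a spin-gapped singlet state with long-range order of a charge one operator. We prove that their Bose-Hubbard model has such ground states. At small hopping the spin gap holds on every lattice. The long-range order holds on regular triangle-free expander graphs, for their whole window of spin $2$ couplings and for an open set of couplings at every even spin. We also show that the variational phase diagram fails at small hopping $t$. On bipartite lattices, local checkerboard order of dimers and trimers takes over the region between the Mott lobes, apart from two strips of width $O(t^3)$. On square and cubic lattices we prove condensation for a modified model, with a weak neighbor attraction and a correction of order $t^4$.
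\end{abstract}
\maketitle

When bosons with spin condense, they normally choose a direction in spin space together with a phase. Whether the phase alone can order at zero temperature is an old question. The paired singlet state of spin $1$ bosons \cite{Law} has no spin gap in the thermodynamic limit \cite{Mueller}, and singlet condensates in lattices have been argued for by effective theories and mean-field methods \cite{Zhou}. Lian and Zhang \cite{LZ} proposed that spin $2$ bosons with repulsive interactions form a spin liquid condensate (SLC), whose order parameter is a singlet of charge one. Their evidence is a variational wave function, and the spin gap is inferred from the short range of its valence bonds. We know of no proof of the order or of the gap. The standard stability theorems for gaps \cite{Yarotsky} do not apply when the charge sector is gapless, and the analogous gap of the fermionic Hubbard model was established only recently \cite{Grover}. Proofs of continuous symmetry breaking in quantum lattice models use reflection positivity \cite{KLS,ALSSY} or a positive path representation \cite{MS}, and neither is known here.

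In this letter we prove that the Hamiltonian of Ref.~\cite{LZ} has SLC ground states. Theorem 1 gives the spin gap on any lattice. Theorem 2 gives the charge one order on expander graphs, which are the usual boundary-free substitutes for the Bethe lattice \cite{Laumann}. Theorem 3 shows that the condensate is not where the variational calculation puts it. Theorem 4 gives an SLC on hypercubic lattices for a slightly modified Hamiltonian. Complete proofs are in the supplementary material.

We consider bosons of integer spin $S$ on a graph with $N_S$ sites and coordination number at most $z$:
\begin{equation}\label{H}
\begin{split}
H={}&\sum_i\Big[-\mu n_i+\frac12\sum_{F=0,2,\dots,2S}U_F\hat{\mathcal P}_F(i)\Big]\\
&-t\sum_{\langle ij\rangle,a}\big(\psi^\dag_{i,a}\psi_{j,a}+h.c.\big).
\end{split}
\end{equation}
Here $t>0$, and $\hat{\mathcal P}_F(i)/2$ counts the pairs of total spin $F$ on site $i$. We use a real basis $a=1,\dots,2S+1$ of the spin space. Occupation numbers are not truncated. Ground states are taken in the full Fock space, and $E_G$ is their energy.

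Our first result needs only that the lowest on-site states be singlets. Let $h$ be the on-site term of Eq.~(\ref{H}), shifted so that its lowest eigenvalue is zero.

\textbf{Theorem 1.} \emph{Suppose that $h\ge g>0$ on all on-site states of nonzero spin, and that $n\le n_0(1+h/g)$ for a constant $n_0$. Let $\tau\ge2/g$ and assume}
\begin{equation}\label{q}
q=2e^3(z+2)\big[e^{-g\tau}+2\sqrt{zn_0\tau t}\,\big]<1 .
\end{equation}
\emph{Then every state of nonzero total spin has energy at least $E_G+\tau^{-1}\ln(1/q)$. Let $A$ and $B$ be on-site polynomials in the field operators, where $A$ has no spin zero component. In every ground state}
\begin{equation}\label{decay}
|\langle A_iB_j\rangle|\le Cq^{|i-j|},
\end{equation}
\emph{where $|i-j|$ is the graph distance and $C$ depends only on $A$, $B$ and $n_0$.}

With $\tau=\ln(g/t)/2g$ we have $q\to0$ as $t\to0$, and the bound on the gap tends to its atomic value $g$. Once $zq<1$, Eq.~(\ref{decay}) bounds all eigenvalues of the one-particle density matrix $\rho^{(1)}$ independently of $N_S$. Spinor condensation, magnetic order and nematic order are thus excluded, whatever the charge sector does.

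We now take $S\ge2$ even. There is then an invariant symmetric real tensor $\Gamma_{abc}$, which we normalize by $\sum\Gamma_{abc}^2=1$. The unique singlets with two and three bosons are the dimer and the trimer,
\begin{equation}
|D\rangle=\frac{\psi^\dag_a\psi^\dag_a|0\rangle}{\sqrt{2(2S+1)}},\qquad
|T\rangle=\frac{\Gamma_{abc}\psi^\dag_a\psi^\dag_b\psi^\dag_c|0\rangle}{\sqrt6},
\end{equation}
with repeated indices summed. They are degenerate at $\mu_0=3U_S-U_0$. The order parameter of Ref.~\cite{LZ} and its off-diagonal long-range order (ODLRO) are
\begin{equation}
\hat\lambda_i=\Gamma_{abc}\psi^\dag_{i,a}\psi_{i,b}\psi_{i,c},\qquad
\lambda^2=\frac1{N_S^2}\sum_{ij}\langle\hat\lambda_i^\dag\hat\lambda_j\rangle .
\end{equation}
Writing $h_0$ for $h$ at $\mu=\mu_0$, we require:

(A) $h_0$ annihilates $|D\rangle$ and $|T\rangle$, and $h_0\ge c(1+n)^2$ on their orthogonal complement, for some $c>0$.

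\noindent Theorem 1 then applies for all $\mu$ near $\mu_0$ and all small $t$.

From here on the graph is $z$-regular, with $z\ge2$, and has no triangles. Let $\sigma_i=|D\rangle\langle T|_i$ and $\nu_i=\sigma_i^\dag\sigma_i$. Up to a constant, and with an error that we bound by $O(t^4)$ per site, the ground state minimizes
\begin{equation}\label{Heff}
H_{\rm eff}=\sum_{\langle ij\rangle}\big[V\nu_i\nu_j-J(\sigma_i^\dag\sigma_j+h.c.)-\tilde\mu(\nu_i+\nu_j)\big].
\end{equation}
Here $V\propto t^2$ and $J\propto t^3$, while $\tilde\mu$ is $(\mu-\mu_0)/z$ plus a shift of order $t^2$, given in Eq.~(\ref{Vmu}). Our second requirement is:

(B) $V>0$ and $J>0$.

For spin $2$, the virtual states with $1$, $2$, $3$ and $4$ bosons have energies
\begin{equation}\label{levels}
\begin{split}
&E_1=3U_2-2U_0,\qquad E_2=U_2-U_0,\\
&E_3=(49U_0+36U_4-85U_2)/35,\\
&E_4=U_0+E_2+2E_3,\\
&E_4'=U_0+(7E_2+5E_3)/4 .
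\end{split}
\end{equation}
With $f(E)=3/(E+E_2)-2/(E+E_1)$ we find
\begin{equation}\label{VJ}
\begin{split}
V&=\frac{2t^2}{5}\Big[7f(E_3)-\frac23f(E_4)-\frac{22}3f(E_4')\Big],\\
J&=\frac{12t^3}{5(E_2+E_3)}\Big[\frac1{E_2+E_3}+\frac2{E_1+E_4}\Big].
\end{split}
\end{equation}
Both (A) and (B) hold in the entire window $0\le U_0<U_2<(36U_4+49U_0)/85$ of Ref.~\cite{LZ}. For every even $S$ they also hold in an open set around the repulsive couplings $U_F=u+u'F(F+1)$ with $u,u'>0$.

In the next three theorems we assume (A), (B), $|\tilde\mu|\le2V$ and $t\le t_0$. The constants $t_0>0$ and $C$ depend only on $S$, $z$ and the $U_F$.

\textbf{Theorem 2.} \emph{Let $\gamma z$ be the second smallest eigenvalue of the graph Laplacian, and let $0<\eta<\min(\gamma,1)$. If $\tilde\mu=-(1-\eta)J$ or $\tilde\mu=V+(1-\eta)J$, every ground state of $H$ has}
\begin{equation}\label{odlro}
\lambda^2\ge\frac{3\eta\,(1-\eta/\gamma)}{4z(2S+1)}-C\Big(\sqrt t+\frac1{N_S}\Big).
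\end{equation}

On a family of expanders $\gamma$ stays bounded away from zero as $N_S\to\infty$. For example, for every $z\ge3$ there are arbitrarily large bipartite Ramanujan graphs, which have $\gamma\ge1-2\sqrt{z-1}/z$ \cite{MSS}. Theorems 1 and 2 then establish the SLC in the thermodynamic limit, at fixed nonzero hopping and in an open set of parameters. Adding or removing one boson in a singlet state costs $O(1/N_S)$, while any spin excitation costs nearly $g$ or more. This is a precise form of the spin-charge separation anticipated in Ref.~\cite{LZ}.

Since $V\gg J$, the trimers repel each other much more strongly than they hop. Hard-core bosons in this regime are known to favor a checkerboard \cite{Batrouni}, which a uniform trial state cannot describe. The following theorem shows this for the full Hamiltonian.

\textbf{Theorem 3.} \emph{Let the graph be bipartite, $0<\eta\le1$, and}
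\begin{equation}\label{solid}
\min(\tilde\mu,V-\tilde\mu)\ge\Big(\frac2{z-1}+\eta\Big)J .
\end{equation}
\emph{In every ground state of $H$, the expected fraction of bonds that do not join a dimer to a trimer is at most $Ct/\eta$, and}
\begin{equation}\label{small}
\lambda^2\le C\big(\sqrt{t/\eta}+1/N_S\big).
\end{equation}
\emph{Eq.~(\ref{small}) also holds if $\min(\tilde\mu,V-\tilde\mu)\le-(1+\eta)J$.}

A condensate that survives as $t\to0$ is therefore confined to two strips of width $O(t^3)$, which are a distance of order $t^2$ apart. On bipartite Ramanujan graphs the lower strip begins at $\tilde\mu/J=-1$. The SLC extends at least to $\tilde\mu/J=-2\sqrt{z-1}/z$, and the checkerboard has set in by $\tilde\mu/J=2/(z-1)$. The undecided interval shrinks to a point at large $z$. The upper strip is the mirror image.

It is instructive to take the couplings $U_4=3U_2=30U_0$ used in Ref.~\cite{LZ}. Eq.~(\ref{VJ}) gives $V\approx0.187t^2/U_0$ and $J\approx0.0136t^3/U_0^2$. Put $y=U_0(\mu_0-\mu)/zt^2$. At small $t$ the variational phase boundaries of Ref.~\cite{LZ} reduce to $0.048<y<0.066$, with $\lambda$ of order one inside. Theorem 3 gives a local checkerboard with $\lambda\to0$ throughout $-0.037<y<0.150$, on every bipartite lattice including the square lattice. At small hopping the variational SLC region thus lies entirely inside the checkerboard region. The two strips lie in regions that were assigned to the Mott insulators.

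On hypercubic lattices $\gamma\to0$, and we have not proved ODLRO there for Eq.~(\ref{H}) itself. We can do so after cancelling $V$ by a weak attraction and adding a correction that is small compared with $J$.

\textbf{Theorem 4.} \emph{Take the periodic hypercubic lattice of even side in dimension $d\ge2$, and $\tilde\mu=0$. There is a sum $\delta H$ of finite-range terms that conserve spin and charge, each bounded by $Ct^4(1+n_Y)^2$ with $n_Y$ the boson number on its support, such that the ground state of}
\begin{equation}\label{Hmod}
H-V\sum_{\langle ij\rangle}(n_i-2)(n_j-2)+\delta H
\end{equation}
\emph{is an SLC. Its spin gap and $\lambda^2$ stay bounded away from zero as $N_S\to\infty$, and $\rho^{(1)}$ has finite range.}

Finally, we comment on experiments and on what is left open. We expect a plateau at filling $5/2$ between the two Mott lobes, with alternating site parities that a quantum gas microscope could detect. The SLC should be sought next to the lobes. Our threshold $t_0$ is not optimized, so we make no claim about intermediate hopping. Theorem 3 bounds $\lambda$ in the checkerboard region, but does not show that it vanishes exactly at fixed $t$. Odd spins are covered only by Theorem 1.

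In summary, the repulsive Bose-Hubbard model has a charge one SLC for every even spin $S\ge2$. Its spin gap is proved on all lattices, and its long-range order on regular triangle-free expanders. On bipartite lattices at small hopping, a second-order repulsion restricts it to narrow strips along the Mott lobes.

\begin{thebibliography}{99}
\bibitem{Law} C. K. Law, H. Pu, and N. P. Bigelow, Phys. Rev. Lett. \textbf{81}, 5257 (1998).
\bibitem{Mueller} T.-L. Ho and S. K. Yip, Phys. Rev. Lett. \textbf{84}, 4031 (2000); E. J. Mueller, T.-L. Ho, M. Ueda, and G. Baym, Phys. Rev. A \textbf{74}, 033612 (2006).
\bibitem{Zhou} E. Demler and F. Zhou, Phys. Rev. Lett. \textbf{88}, 163001 (2002); F. Zhou and M. Snoek, Ann. Phys. \textbf{308}, 692 (2003); F. Zhou and G. W. Semenoff, Phys. Rev. Lett. \textbf{97}, 180411 (2006).
\bibitem{LZ} B. Lian and S. Zhang, \emph{Spin Liquid Condensate of Spinful Bosons}, arXiv:1401.0593.
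\bibitem{Yarotsky} D. A. Yarotsky, Commun. Math. Phys. \textbf{261}, 799 (2006).
\bibitem{Grover} T. Grover, arXiv:2612.19847.
\bibitem{KLS} T. Kennedy, E. H. Lieb, and B. S. Shastry, Phys. Rev. Lett. \textbf{61}, 2582 (1988).
\bibitem{ALSSY} M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A \textbf{70}, 023612 (2004).
\bibitem{MS} A. Mishra and A. Senthilkumar, arXiv:2612.23527.
\bibitem{Laumann} C. R. Laumann, S. A. Parameswaran, and S. L. Sondhi, arXiv:0906.5098.
\bibitem{MSS} A. W. Marcus, D. A. Spielman, and N. Srivastava, Ann. Math. \textbf{182}, 307 (2015).
\bibitem{Batrouni} G. G. Batrouni and R. T. Scalettar, Phys. Rev. Lett. \textbf{84}, 1599 (2000).
\bibitem{Ueda} M. Ueda and M. Koashi, Phys. Rev. A \textbf{65}, 063602 (2002); M. Snoek, J. L. Song, and F. Zhou, Phys. Rev. A \textbf{80}, 053618 (2009).
\bibitem{SW} N. Datta, R. Fern\'andez, J. Fr\"ohlich, and L. Rey-Bellet, Helv. Phys. Acta \textbf{69}, 752 (1996); S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. \textbf{326}, 2793 (2011).
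\bibitem{Gap} E. H. Lieb and R. Seiringer, Phys. Rev. Lett. \textbf{88}, 170409 (2002); M. Lemm and O. Siebert, arXiv:2202.01538.
\bibitem{Horsch} P. Horsch and W. von der Linden, Z. Phys. B \textbf{72}, 181 (1988); H. Tasaki and H. Watanabe, Phys. Rev. B \textbf{104}, L180501 (2021).
\end{thebibliography}

\onecolumngrid
\section*{Supplementary material}

Throughout, $n_Y$ is the number of bosons on a set of sites $Y$. The constant $C$ may change from line to line, and never depends on $N_S$.

\subsection{On-site energy levels}

For spin $2$ the on-site states are labeled by the boson number $n$, the spin $l$, and the number $s$ of bosons that are not in singlet pairs. Their energies are \cite{Ueda}
\begin{equation}
-\mu n+\frac{g_0}2n(n-1)+\frac{g_1}2[l(l+1)-6n]+\frac{g_2}2[n(n+3)-s(s+3)],
\end{equation}
with $g_0=(4U_2+3U_4)/7$, $g_1=(U_4-U_2)/7$ and $g_2=(U_0-U_4)/5-2(U_2-U_4)/7$. The pair operator $\hat D=\psi_a\psi_a/\sqrt{10}$ satisfies $\hat D^\dag\hat D=[n(n+3)-s(s+3)]/10$.

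The window of Ref.~\cite{LZ} is $U_0\ge0$, $E_2>0$, $E_3>0$. We substitute $U_2=U_0+E_2$, $U_4=U_0+(85E_2+35E_3)/36$ and $\mu=\mu_0$, and subtract the dimer energy. This gives
\begin{equation}
h_0=\frac{U_0}2(n-2)(n-3)+E_2\Big[\frac34(n-2)(n-4)+\frac7{72}l(l+1)+\frac{s(s+3)}{24}\Big]+\frac{35}{72}E_3\hat{\mathcal P}_4 .
\end{equation}
The first and last terms are nonnegative. The states with $n=3$ have $(s,l)=(1,2),(3,0),(3,3),(3,4),(3,6)$, and those with $n=2,4$ and $s>0$ have $s,l\ge2$. The bracket therefore vanishes on $|D\rangle$, on $|T\rangle$, and on the multiplets $(n,l)=(3,2)$ and $(4,0)$, where $h_0$ equals $E_3$ and $U_0+2E_3$. On every other state it is at least $1$, and it grows at least as $3n^2/4$ for large $n$. This proves (A), with $g=\min(E_2,E_3)$ at $\mu=\mu_0$. The levels with $l=2$ and $n\le4$ are those of Eq.~(\ref{levels}), where $E_4$ has $s=2$ and $E_4'$ has $s=4$.

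For general even $S$, let $U_F=u+u'F(F+1)$. The sum of $F(F+1)$ over all pairs is $l(l+1)+n(n-2)S(S+1)$. Hence
\begin{equation}\label{family}
h_0=\Big[\frac u2+u'S(S+1)\Big](n-2)(n-3)+u'l(l+1),
\end{equation}
which satisfies (A). Its levels with $l=S$ are $E_2=E_3=u'S(S+1)$ and $E_1=E_4=u+3E_2$. A small change of the $U_F$, with the corresponding change of $\mu_0$, adds an operator that annihilates $|D\rangle$ and $|T\rangle$ and is bounded by a small multiple of $(1+n)^2$. So (A) holds in an open set.

\subsection{Space-time clusters and the spin gap}

Here we prove Theorem 1. We isolate the space-time region that carries the spin, sum everything outside it exactly, and bound the outside by the ground state energy. This regrouping was used for single world lines in Refs.~\cite{ALSSY,Grover}. In our model the spin lines can branch and the hopping is unbounded. We therefore work with clusters of cells, which we estimate by an analyticity argument as in Ref.~\cite{Yarotsky}.

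\emph{One time slab.} We shift $H$ so that $H=\sum_ih_i+tW$. Let $W_I$ be the part of $W$ inside a set $I$, and $h_I=\sum_{i\in I}h_i$. Then $\pm W_I\le zn_I$. Eq.~(\ref{q}) implies $zn_0t<g/2$, so ground states exist. Let $\Pi_i$ project on all singlets of site $i$.

Expand $e^{-\tau H}$ in its Dyson series in $tW$, which converges in each sector of fixed boson number. A site touched by no hop contributes $e^{-\tau h}=\Pi e^{-\tau h}+(1-\Pi)e^{-\tau h}$. Call a site \emph{quiet} if it is untouched and we take the first term, and \emph{active} otherwise. On an isolated set $A$, the terms in which all sites are active add up to
\begin{equation}
K_A=\sum_{I\subset A}F_I\otimes\bigotimes_{i\in A\setminus I}(1-\Pi_i)e^{-\tau h_i},\qquad
F_I=\sum_{I'\subset I}(-1)^{|I\setminus I'|}e^{-\tau(h_I+tW_{I'})}.
\end{equation}
The operator $F_I$ collects the terms that touch every site of $I$. It therefore vanishes at $t=0$ to order at least $|I|/2$.

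Let $t$ be complex with $|t|\le r=1/(zn_0\tau)$. Since $n/n_0\le1+h/g$ and $g\tau\ge2$, the Hermitian part of $\tau(h_I+tW_{I'})-n_I/n_0$ is at least $\tau h_I-2n_I/n_0\ge-2|I|$. Thus $\|e^{n_I/n_0}F_I\|\le(2e^2)^{|I|}$ on this disk. By the Schwarz lemma, the bound improves by the factor $(t/r)^{|I|/2}$ at the physical value of $t$. We also have $\|e^{n/n_0}(1-\Pi)e^{-\tau h}\|\le e^{2-g\tau}$ and $\|e^{n/n_0}e^{-\tau h}\|\le e$. Summing over $I$ gives
\begin{equation}\label{KA}
\|e^{n_A/n_0}K_A\|\le\epsilon^{|A|},\qquad
\epsilon=e^2\big[e^{-g\tau}+2\sqrt{zn_0\tau t}\,\big]=\frac q{2e(z+2)} .
\end{equation}

Now require a set $A$ to be active and a disjoint set $A^*$ to be quiet, where $A^*$ contains all outside neighbors of $A$. Leave the remaining set $R$ unconstrained. These terms add up to
\begin{equation}\label{O}
O=K_A\otimes\bigotimes_{i\in A^*}\Pi_ie^{-\tau h_i}\otimes e^{-\tau H_R},\qquad
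\|O\|\le\epsilon^{|A|}e^{-\tau E_G},
\end{equation}
where $H_R=h_R+tW_R$. We used $H_R\ge E_G$. This holds because putting a zero-energy singlet on each site outside $R$ does not change the mean energy of a state on $R$.

\emph{Many slabs.} In a product of slabs, the cells (site, slab) form a graph of degree at most $z+2$. Choose $p$ cells as seeds, and let $\mathcal C$ be the union of the connected components of active cells that contain a seed. Fixing $\mathcal C$ means that its cells are active, and that its outside neighbors and the remaining seeds are quiet. The product of slabs is therefore a sum over $\mathcal C$ of products of operators $O_k$ of the form (\ref{O}). In $O_k$ the set $A$ is the slice $A_k$ of $\mathcal C$ in slab $k$.

By the standard counting bound, at most $[e(z+2)]^m$ connected sets of $m$ cells contain a given cell. Hence
\begin{equation}\label{count}
\sum_{|\mathcal C|\ge m}\epsilon^{|\mathcal C|}\le q^m\sum_{\mathcal C}(\epsilon/q)^{|\mathcal C|}\le q^m\Big(1+\sum_{k\ge1}2^{-k}\Big)^p=2^pq^m .
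\end{equation}

We also need a selection rule. Let $Y_k$ be sets of sites such that no hop of $O_k$ leaves $Y_k$. Suppose that $Y_k$ and $Y_{k+1}$ differ only by sites that are quiet in slab $k$ or in slab $k+1$. If the vector after slab $k$ is invariant under spin rotations of $Y_k$, then the vector after slab $k+1$ is invariant under spin rotations of $Y_{k+1}$. To see this, first apply the projectors $\Pi_i$ contained in $O_{k+1}$. All sites in which the two sets differ are then singlets, so the two invariances are equivalent. Finally, $O_{k+1}$ commutes with rotations of $Y_{k+1}$.

\emph{The gap.} Take $M$ slabs, with all cells of the first slab as seeds, and let $Y_k$ be the complement of $A_k$. All sites of $Y_1$ are quiet, so the rule applies from the start. If $A_M$ is empty, $O_M\cdots O_1$ maps every vector to a total singlet. Otherwise $|\mathcal C|\ge M$. With $\Pi_\perp$ the projector on nonzero total spin, Eqs.~(\ref{O}) and (\ref{count}) give
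\begin{equation}
\|\Pi_\perp e^{-M\tau H}\|\le2^{N_S}q^Me^{-M\tau E_G}.
\end{equation}
Taking the $M$th root and letting $M\to\infty$ proves the gap.

\emph{Correlations.} For a ground state $\Psi$ and $M>|i-j|$, write
\[
\langle A_iB_j\rangle=e^{2M\tau E_G}\langle\Psi|e^{-M\tau H}A_iB_je^{-M\tau H}|\Psi\rangle ,
\]
where $A_i$ and $B_j$ are the operators of Theorem 1. Take as seeds the cells of $i$ and $j$ in the two slabs next to the insertion. Let $Y_k$ be the slices of the component that passes through the seeds at $i$, which may be empty.

Suppose that this component reaches neither a seed at $j$ nor an end slab. We apply the selection rule from both ends. The vectors on the two sides of $A_iB_j$ are then invariant under rotations of the set formed by $i$ and the two slices next to the insertion. For $i\ne j$ this set does not contain $j$. We may thus replace $A_i$ by its rotational average, which is zero. Only terms with $|\mathcal C|\ge|i-j|$ remain.

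The seeds are active or quiet, never unconstrained. Eq.~(\ref{KA}) and the bound $\|e^{n/n_0}e^{-\tau h}\|\le e$ therefore absorb the polynomial $A_iB_j$ at the cost of a constant. Eq.~(\ref{count}) now gives Eq.~(\ref{decay}), which completes the proof. The same sum without the selection rule gives
\begin{equation}\label{moments}
\langle n_i^6\rangle\le C .
\end{equation}

\subsection{Derivation of the effective Hamiltonian}

We use a local Schrieffer-Wolff transformation \cite{SW}, arranged as a circuit of finite depth. Up to a constant,
\[
H=H_0+tW+t^2W',\qquad H_0=\sum_ih_{0,i},\qquad t^2W'=-(\mu-\mu_0)\sum_in_i .
\]
For Theorem 4 we also include the attraction in $t^2W'$. The coefficients of $W'$ are bounded, and we hold them fixed when expanding in $t$. Let $P_Y$ project on the states in which each site of $Y$ is a dimer or a trimer, and let $P$ be this projector for the whole graph. We write $Q_Y=1-P_Y$, and from now on $h_Y=\sum_{i\in Y}h_{0,i}$.

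A \emph{local sum} is a sum of Hermitian terms $G_Y$ over connected sets $Y$ of bounded size, where $G_Y$ acts on $Y$, conserves spin and charge, and obeys $\pm G_Y\le C(1+n_Y)^2$. The operators $H_0$, $W$ and $W'$ are local sums. By (A),
\begin{equation}\label{rel}
\pm G_Y\le C(1+h_Y),\qquad \pm Q_YG_YQ_Y\le Ch_Y,\qquad Q_Y\le Ch_Y .
\end{equation}

For $k=1,2,3$ in turn, let $\sum_YG_Y$ be the coefficient of $t^k$ in the current Hamiltonian. Define the bounded anti-Hermitian operators $X_Y=h_Y^{-1}Q_YG_YP_Y-h.c.$ They satisfy
\[
[X_Y,H_0]=-Q_YG_YP_Y-P_YG_YQ_Y .
\]
Conjugate the Hamiltonian by the gates $e^{t^kX_Y}$, arranged in a bounded number of layers with disjoint supports in each layer. This leaves the lower orders unchanged and replaces $G_Y$ by $P_YG_YP_Y+Q_YG_YQ_Y$. Each term meets a bounded number of gates, and these conserve the boson number on the enlarged support. So all Taylor coefficients and remainders are again local sums. We obtain a circuit $\mathcal U$ of bounded depth that conserves spin and charge, with
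\begin{equation}\label{normal}
\mathcal UH\mathcal U^\dag=H_0+tZ_1+t^2Z_2+t^3Z_3+t^4\mathcal R .
\end{equation}
Here $Z_k$ and $\mathcal R$ are local sums, and each term of $Z_k$ commutes with its $P_Y$. We define $H_{\rm eff}$ as the restriction of $\sum_kt^kZ_k$ to the range of $P$.

To identify it, write $\mathcal U^\dag P=P+t\Omega_1+t^2\Omega_2+\cdots$, and compare powers of $t$ in $H\mathcal U^\dag P=\mathcal U^\dag PH_{\rm eff}+O(t^4)$. We have $PWP=0$, since one field operator cannot connect two singlets. Also $P\Omega_1=0$, since $PX_YP=0$, and $W'$ commutes with $P$. Put $\mathcal G=(1-P)H_0^{-1}$. The first two orders give $\Omega_1=-\mathcal GWP$ and $(1-P)\Omega_2=\mathcal GW\mathcal GWP$. Projecting each order on $P$ then gives
\begin{equation}\label{PT}
H_{\rm eff}=t^2PW'P-t^2PW\mathcal GWP+t^3PW\mathcal GW\mathcal GWP .
\end{equation}

Given a unit vector $\Phi$, measure each $P_i$ and replace every site found outside the range of $P_i$ by a dimer. Call the resulting mixed state $\omega$. This changes the expectation of a term $P_YG_YP_Y$ by at most $C\langle Q_Y\rangle_\Phi$. Eq.~(\ref{rel}) then gives
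\begin{equation}\label{lower}
\Big\langle H_0+\sum_kt^kZ_k\Big\rangle_\Phi\ge(1-Ct)\langle H_0\rangle_\Phi+\omega(H_{\rm eff}),\qquad
|\langle\mathcal R\rangle_\Phi|\le C\big(N_S+\langle H_0\rangle_\Phi\big).
\end{equation}
Trial vectors in the range of $P$ show that $E_G\le\min H_{\rm eff}+Ct^4N_S$. For a ground state $\Psi$ we take $\Phi=\mathcal U\Psi$, and obtain for small $t$
\begin{equation}\label{key}
\omega(H_{\rm eff})+\tfrac12\langle H_0\rangle_\Phi\le\min H_{\rm eff}+Ct^4N_S .
\end{equation}

\subsection{Evaluation of $V$ and $J$}

In Eq.~(\ref{PT}), every site touched by a hop must be touched at least twice. Since there are no triangles, all hops lie on one bond. Two hops change the charge of a site by an even number, so the second order is diagonal. Three hops change it by an odd number, so the third order exchanges a dimer and a trimer.

Summed over $a$, the vectors $\psi_a|D\rangle$, $\psi_a|T\rangle$, $\psi_a^\dag|D\rangle$ and $\psi_a^\dag|T\rangle$ have squared norms $2$, $3$, $2S+3$ and $2S+4$. The first two have definite energies $E_1$ and $E_2$. Let $\langle\cdot\rangle_D$ and $\langle\cdot\rangle_T$ denote averages over the energy $E$ in the last two. By Schur's lemma, the second-order bond energies are
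\begin{equation}
\begin{split}
&\varepsilon_{DD}=-\frac{4(2S+3)t^2}{2S+1}\Big\langle\frac1{E+E_1}\Big\rangle_D,\qquad
\varepsilon_{TT}=-\frac{6(2S+4)t^2}{2S+1}\Big\langle\frac1{E+E_2}\Big\rangle_T,\\
&\varepsilon_{DT}=-\frac{t^2}{2S+1}\Big[3(2S+3)\Big\langle\frac1{E+E_2}\Big\rangle_D+2(2S+4)\Big\langle\frac1{E+E_1}\Big\rangle_T\Big].
\end{split}
\end{equation}
This gives Eq.~(\ref{Heff}), with
\begin{equation}\label{Vmu}
\tilde\mu=\frac{\mu-\mu_0}z+\varepsilon_{DD}-\varepsilon_{DT},\qquad
V=\varepsilon_{DD}+\varepsilon_{TT}-2\varepsilon_{DT}=\frac{2t^2}{2S+1}\big[(2S+3)\langle f\rangle_D-(2S+4)\langle f\rangle_T\big].
\end{equation}

For spin $2$, the vector $\psi_a^\dag|D\rangle$ has energy $E_3$. To resolve $\psi_a^\dag|T\rangle$, note that $\hat D|T\rangle=0$, so $\sum_a\|\hat D\psi_a^\dag|T\rangle\|^2=\frac25\cdot3$. At $n=4$ the operator $\hat D^\dag\hat D$ equals $9/5$ for $s=2$ and $0$ for $s=4$. The total weight $8$ thus splits into $2/3$ at $E_4$ and $22/3$ at $E_4'$. This is the first line of Eq.~(\ref{VJ}).

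The function $(E+E_2)f(E)=1+2(E_1-E_2)/(E+E_1)$ is positive and decreasing. Hence
\[
f(E)\le f(E_3)\,\frac{E_3+E_2}{E+E_2}\qquad\text{for }E\ge E_3 .
\]
For spin $2$, Eq.~(\ref{levels}) gives $f(E_4)\le\frac12f(E_3)$ and $f(E_4')\le\frac45f(E_3)$, so $V\ge\frac8{25}t^2f(E_3)>0$. For the couplings of Eq.~(\ref{family}), $\langle f\rangle_T=f(E_4)\le\frac12f(E_3)$, so again $V>0$.

For the third order we use
\begin{equation}\label{kappa}
\langle T|\psi_a^\dag\psi_b^\dag\psi_c|D\rangle=\kappa\,\Gamma_{abc},\qquad\kappa^2=\frac{12}{2S+1}.
\end{equation}
The other orderings give the same value, because $\langle T|\psi_a^\dag|D\rangle=0$. The occupations of the two sites can pass from $(2,3)$ to $(3,2)$ in three ways:
\[
(2,3)\to(3,2)\to(2,3)\to(3,2),\qquad(2,3)\to(3,2)\to(4,1)\to(3,2),\qquad(2,3)\to(1,4)\to(2,3)\to(3,2).
\]
Each site has spin $S$ in both intermediate states. For spin $2$, the four-boson state lies in the span of $\psi_a^\dag\psi_b^\dag|D\rangle$, so it has $s=2$ and energy $E_4$. For spin $2$, and for Eq.~(\ref{family}), we therefore get
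\[
J=\kappa^2t^3\Big[\frac1{(E_2+E_3)^2}+\frac2{(E_2+E_3)(E_1+E_4)}\Big]>0 .
\]
By continuity, (B) also holds near the couplings of Eq.~(\ref{family}).

\subsection{Reduction of the order parameter}

We next compare $\Psi$ with $\omega$. A bounded operator on a few sites changes by $O(t)$ in norm under conjugation by $\mathcal U$. Eq.~(\ref{key}) gives $\sum_i\|Q_i\Phi\|^2\le Ct^4N_S$, and hence $\sum_i\|Q_i\Psi\|^2\le Ct^2N_S$.

The operator $\hat\lambda$ conserves spin and removes one boson. So $\hat\lambda|D\rangle=0$, and $\hat\lambda|T\rangle=\kappa|D\rangle$ by Eq.~(\ref{kappa}). Thus $\hat\lambda_i=\kappa\sigma_i+\hat\lambda_iQ_i$. By Eq.~(\ref{moments}) and the Cauchy-Schwarz inequality, $\|\hat\lambda_iQ_i\Psi\|^2\le C\langle n_i^3Q_i\rangle\le C\|Q_i\Psi\|$. It follows that
\[
\sum_i\|\mathcal U\hat\lambda_i\Psi-\kappa\sigma_i\Phi\|^2\le CtN_S .
\]
The replacement that defines $\omega$ leaves $\langle\sigma_i^\dag\sigma_j\rangle$ unchanged. With $\Sigma=\sum_i\sigma_i$, we conclude that
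\begin{equation}\label{transfer}
\big|\lambda^2-\kappa^2\omega(\Sigma^\dag\Sigma)/N_S^2\big|\le C\sqrt t .
\end{equation}

Exchanging dimers and trimers maps $H_{\rm eff}$ to itself with $\tilde\mu\to V-\tilde\mu$, up to a constant. It changes $\Sigma^\dag\Sigma$ by at most $N_S$. In the next two subsections we may therefore assume $\tilde\mu\le V/2$.

\subsection{ODLRO next to the Mott lobes}

We prove Theorem 2 by turning an energy bound into condensation through the gap of the Laplacian, as in Ref.~\cite{Gap}. For $\tilde\mu=-(1-\eta)J$,
\begin{equation}\label{dilute}
H_{\rm eff}=J\mathcal K+V\sum_{\langle ij\rangle}\nu_i\nu_j-\eta zJ\mathcal N,\qquad
\mathcal K=\sum_{\langle ij\rangle}(\sigma_i-\sigma_j)^\dag(\sigma_i-\sigma_j),\qquad\mathcal N=\sum_i\nu_i .
\end{equation}

A good trial state must avoid neighboring trimers altogether. We take the normalized sum of $x^{|I|/2}|I\rangle$ over all trimer sets $I$ that contain no two neighbors, with $x=\eta/2z$. Removing a trimer shows that $\langle\nu_k\rangle\le x$ and $\langle\nu_j\nu_k\rangle\le x\langle\nu_j\rangle$ for $k\ne j$.

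For neighbors $i$ and $j$, the expectation $\langle\sigma_i^\dag\sigma_j\rangle$ is the probability that $j$ is a trimer and no other neighbor of $i$ is. It is thus at least $(1-zx)\langle\nu_j\rangle$, which gives $\langle\mathcal K\rangle\le\frac12\eta z\langle\mathcal N\rangle$. Next, $\langle\nu_j\rangle$ is $x$ times the probability that $j$ and all its neighbors are dimers. So $\langle\nu_j\rangle\ge x[1-(z+1)x]\ge x/4$. Altogether,
\[
\min H_{\rm eff}\le-J\eta^2N_S/16 .
\]

We insert this into Eq.~(\ref{key}), drop the positive term proportional to $V$, and use $J\propto t^3$:
\begin{equation}
\omega(\mathcal K)\le\eta z\,\omega(\mathcal N)+CtN_S,\qquad
\omega(\mathcal N)\ge\Big(\frac\eta{16z}-\frac{Ct}\eta\Big)N_S .
\end{equation}
The matrix $\omega(\sigma_i^\dag\sigma_j)$ is positive semidefinite, and $\omega(\mathcal K)$ is the trace of its product with the Laplacian. Hence $\omega(\mathcal K)\ge\gamma z[\omega(\mathcal N)-\omega(\Sigma^\dag\Sigma)/N_S]$. Since $\gamma>\eta$, these three inequalities give
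\begin{equation}
\frac{\omega(\Sigma^\dag\Sigma)}{N_S^2}\ge\Big(1-\frac\eta\gamma\Big)\frac\eta{16z}-\frac{Ct}\eta .
\end{equation}
For $\eta\ge\sqrt t$, this and Eq.~(\ref{transfer}) prove Eq.~(\ref{odlro}). For smaller $\eta$ the right side of Eq.~(\ref{odlro}) is negative once $C$ is large enough.

The charge gap now vanishes by the standard argument \cite{Horsch}. Take $\Psi$ with a definite boson number. For fixed $\eta<\gamma$, small $t$ and large $N_S$, the singlets $\Sigma\Psi$ and $\Sigma^\dag\Psi$ have squared norms of order $N_S^2$. By Eq.~(\ref{moments}),
\[
\langle\Sigma^\dag(H-E_G)\Sigma\rangle+\langle\Sigma(H-E_G)\Sigma^\dag\rangle=\langle[\Sigma^\dag,[H,\Sigma]]\rangle\le CN_S .
\]
Both states therefore have excitation energy $O(1/N_S)$.

\subsection{Determination of the checkerboard region}

Here we prove Theorem 3. Let $N_{DD}$ and $N_{TT}$ count the bonds that join two dimers and two trimers. If $E_{cb}$ is the mean energy of a perfect checkerboard, then
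\begin{equation}
H_{\rm eff}-E_{cb}=\tilde\mu N_{DD}+(V-\tilde\mu)N_{TT}-J\sum_{\langle ij\rangle}(\sigma_i^\dag\sigma_j+h.c.).
\end{equation}
The hopping on a bond $\langle ij\rangle$ couples the configurations in pairs $\xi,\xi'$. For any $w>0$,
\[
-J\big(|\xi\rangle\langle\xi'|+h.c.\big)\ge-w|\xi\rangle\langle\xi|-(J^2/w)|\xi'\rangle\langle\xi'| .
\]

If all other neighbors of $i$ and $j$ are dimers, we take $w=J$. In both configurations the dimer on $\langle ij\rangle$ then has exactly one trimer neighbor. Such a dimer determines the bond $\langle ij\rangle$ and lies on $z-1$ dimer-dimer bonds. These terms therefore add up to at least $-2JN_{DD}/(z-1)$.

Otherwise one of the two configurations has a trimer-trimer bond touching $\langle ij\rangle$. We call it $\xi$ and take $w=V/8z$. A bond touches $2(z-1)$ others, and $J^2/w=O(t^4)$. These terms add up to at least $-VN_{TT}/4-Ct^4N_S$.

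Under Eq.~(\ref{solid}), with $\tilde\mu\le V/2$, we obtain
\begin{equation}
H_{\rm eff}-E_{cb}\ge\eta JN_{DD}+\tfrac14VN_{TT}-Ct^4N_S .
\end{equation}
Since $\min H_{\rm eff}\le E_{cb}$, Eq.~(\ref{key}) gives $\omega(N_{DD}+N_{TT})\le CtN_S/\eta$. Passing from $\omega$ to $\Psi$ changes the fraction of dimer-trimer bonds by $O(t)$. This proves the first claim.

For each site $i$ choose a neighbor $i'$, and let $\chi_i$ project on $\nu_i=\nu_{i'}$. Flipping site $i$ exchanges $\chi_i$ and $1-\chi_i$. For $j\ne i,i'$ we thus have
\[
\sigma_i^\dag\sigma_j=\chi_i\sigma_i^\dag\sigma_j+\sigma_i^\dag\sigma_j\chi_i,\qquad
|\omega(\sigma_i^\dag\sigma_j)|\le2\sqrt{\omega(\chi_i)} .
\]
We sum over $i$ and $j$, and use $\sum_i\chi_i\le2(N_{DD}+N_{TT})$ and Eq.~(\ref{transfer}). This gives Eq.~(\ref{small}).

Finally, let $\tilde\mu\le-(1+\eta)J$. As in Eq.~(\ref{dilute}), $H_{\rm eff}\ge\eta zJ\mathcal N$, and its minimum is zero. Hence $\omega(\Sigma^\dag\Sigma)\le N_S\,\omega(\mathcal N)\le N_S^2\min(1,Ct/\eta)$, which again gives Eq.~(\ref{small}).

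\subsection{SLC on hypercubic lattices}

To prove Theorem 4, we construct $\mathcal U$ with the attraction included in $t^2W'$, and set $\delta H=-t^4\mathcal U^\dag\mathcal R\,\mathcal U$. The circuit has bounded depth, so $\delta H$ has the stated range and size. By Eq.~(\ref{normal}), $\mathcal U$ maps the Hamiltonian (\ref{Hmod}) exactly to $H_0+\sum_kt^kZ_k$, which commutes with $P$.

On the range of $P$ the attraction cancels $V$. What remains at $\tilde\mu=0$ is the spin $1/2$ XY model $-J\sum_{\langle ij\rangle}(\sigma_i^\dag\sigma_j+h.c.)$. On even periodic lattices its ground state $\Phi$ is unique \cite{ALSSY}. For $d\ge2$ it satisfies $\liminf\langle\Sigma^\dag\Sigma\rangle_\Phi/N_S^2>0$ as $N_S\to\infty$ \cite{KLS}.

All states of nonzero spin lie in the range of $1-P$, where $H_0\ge c$. By Eq.~(\ref{lower}), the energy there exceeds $\min H_{\rm eff}$ by at least $c/2$. So the ground state is $\mathcal U^\dag\Phi$, and the spin gap is at least $c/2$.

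The occupations in $\Phi$ are bounded, so $\|\mathcal U\hat\lambda_i\mathcal U^\dag\Phi-\kappa\sigma_i\Phi\|\le Ct$. Hence $\lambda^2$ stays bounded away from zero for small $t$. Lastly, $\Phi$ is invariant under spin rotations of any set of sites, while $\mathcal U\psi_{j,a}\mathcal U^\dag$ has bounded support and carries spin $S$. Averaging over rotations of that support shows that $\rho^{(1)}$ vanishes beyond a fixed distance.

\end{document}
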